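\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\begin{document}

\title{Fractal Torus on an Open Set of Parameters\\
in a Quasi-periodically Forced Logistic Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logistic map with additive quasi-periodic forcing is studied. For every
Diophantine frequency, a real-analytic forcing is shown to exist for which
the attractor is strange and nonchaotic at \emph{every} point of an open set
of parameters. The functional map converges exponentially in $L^1$ to this
attractor. Its length at mesh $\delta$ lies between two fractional powers of
$1/\delta$, and the envelope of its Fourier coefficients decays more slowly
than $1/k$. The forcing is a pulse with a small, fixed analytic perturbation.
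The case of a pure sine is not settled.
\end{abstract}

\section{Introduction}

An attracting torus can become increasingly wrinkled as the forcing grows, a
process that Kaneko called fractalization \cite{K}. Nishikawa and Kaneko
\cite{NK} examined it numerically in the sinusoidally forced logistic map.
They concluded that a strange nonchaotic attractor (SNA) exists on a whole
interval of amplitudes, that its length at mesh $\delta$ grows like
$\delta^{-\alpha}$ with $0<\alpha<1$, and that its Fourier coefficients decay
more slowly than $1/k$. Conclusions of this kind have since been questioned.
A continuous invariant curve with negative Lyapunov exponent is necessarily
smooth \cite{St}, and smooth curves can be wrinkled enough to pass for
fractals in a computation \cite{HS,JT}.

SNAs have been established rigorously in other settings. They persist on
parameter intervals in pinched systems, where a whole fibre collapses to a
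point \cite{GOPY,Ke}, and in certain projective cocycles \cite{He}. The
additively forced logistic map has neither structure. For invertible circle
maps, parameter exclusion gives SNAs on sets of positive measure
\cite{Y,Ja,Ra}. The work closest to ours is due to Bjerkl\"ov. He found an
SNA, dense in a two-dimensional region, in a multiplicatively forced logistic
map at a specially tuned parameter \cite{B1}; the approach to that parameter
is described in \cite{OT}. He also obtained a dense attracting graph by giving
rare kicks to certain unimodal maps with an attracting 3-cycle \cite{B2}. As
to geometry, SNAs of some monotone maps are known to have Hausdorff dimension
one and box dimension two \cite{FGJ}. Neither number determines the length
exponent measured in \cite{NK}.

Here we prove the three conclusions of \cite{NK} for the logistic map with a
suitable analytic additive forcing, with the length law in the form of upper
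and lower power bounds. No parameter of the open set is excluded. We know of
no earlier theorem giving an open set of SNA parameters for this class of
maps, or fractional power bounds for the length of an SNA.

Several ideas are borrowed. Rare kicking of a periodic attractor comes from
\cite{B2}, and the control of orbits through critical orbits from \cite{BC}.
Varying the sampling function to remove resonances is known for
quasi-periodic Schr\"odinger operators \cite{Ch}, and allowing a bounded
number of bad blocks at each scale is a standard device in localization
theory. Two further ingredients are needed. One is an escape estimate whose
rate does not deteriorate with the scale, which lets us use analytic
perturbations. The other is a quantitative intermediate value property of the
discontinuous attractor, which gives the lower bound on its length.

The result is stated in \S 2. Critical orbits of a kicked map are studied in
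\S 3, and the forcing is chosen in \S 4. The attractor is constructed in \S 5,
and its fractal nature is proved in \S 6.

\section{Fractal Torus on an Open Parameter Set}

On $\T=\mathbb R/\mathbb Z$ we consider
\begin{equation}\label{map}
x_{t+1}=ax_t(1-x_t)+\varepsilon g(\theta_t),\qquad
\theta_{t+1}=\theta_t+\omega .
\end{equation}
The frequency is Diophantine: for some $c_\omega>0$ and $\nu\ge1$, the
distance $\|t\omega\|$ from $t\omega$ to the integers is at least
$c_\omega t^{-\nu}$ for all $t\ge1$. In the coordinate $y=a(x-1/2)$ the fibre
map is
\[
F_\theta(y)=c(\theta)-y^2,\qquad
c(\theta)=\frac{a(a-2)}4+a\varepsilon g(\theta).
\]
Put $F^t_\theta=F_{\theta+(t-1)\omega}\circ\dots\circ F_\theta$ and
$I=[-3/2,3/2]$. Lebesgue measure is written $|\cdot|$. The functional map of
\cite{NK}, started from the critical line, is
\[
X_0=0,\qquad X_{t+1}(\theta+\omega)=c(\theta)-X_t(\theta)^2 .
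\]
For a bounded measurable function $X$, define the length at mesh $\delta$ by
\[
\mathcal L(\delta)=\int_\T
\sqrt{1+\Big(\frac{X(\theta+\delta)-X(\theta)}{\delta}\Big)^2}\,d\theta .
\]
When $1/\delta$ is an integer, this is the length of the inscribed polygon,
averaged over the position of the lattice.

\begin{theorem}
Let $\omega$ be Diophantine and let $a_0,\varepsilon_0>0$. There are a square
$P$ centred at $(a_0,\varepsilon_0)$ and a real-analytic function $g$ such
that, for every $(a,\varepsilon)\in P$, all fibre maps send $I$ into itself
and the following hold.
\begin{enumerate}
\item[(a)] $X_t$ converges almost everywhere to a solution of
$X(\theta+\omega)=F_\theta(X(\theta))$, and
\begin{equation}\label{L1}
\|X_t-X\|_{L^1}\le Ce^{-\beta t}\qquad(0<\beta\le1).
\end{equation}
Almost every orbit in $\T\times I$ approaches the graph of $X$ exponentially
fast along the fibres.
\item[(b)] The Lyapunov exponent satisfies $\int\log|2X|\,d\theta\le-1$.
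\item[(c)] The invariant measure carried by the graph has in its support a
band of positive width around a continuous closed curve. In particular, every
version of $X$ is nowhere continuous and has a graph of box dimension two.
\item[(d)] There are $0<\alpha_1\le\alpha_2<1$ such that, for all small
$\delta$,
\[
C^{-1}\delta^{-\alpha_1}\le\mathcal L(\delta)\le C\delta^{-\alpha_2}.
\]
\item[(e)] $|\hat X(k)|\le C|k|^{-1+\alpha_2}$ for $k\neq0$, whereas
$|k|^{1-s}|\hat X(k)|$ is unbounded for every $s<\alpha_1/2$.
\end{enumerate}
The constants in (a)--(e) may depend on $(a,\varepsilon)$.
\end{theorem}

For example, one may take the golden mean and $a=3$, as in \cite{NK}. Then $I$
corresponds to $0\le x\le1$, and the conclusions hold on an interval of
$\varepsilon$.

\section{Kicked Map viewed from Critical Orbits}

Let $q'<q$ be consecutive continued fraction denominators of $\omega$, and put
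\[
J=[0,\|q'\omega\|),\qquad \lambda=3q .
\]
We have $|J|\ge1/(2q)$. The return times to $J$ are $q$ and $q+q'$, and the
return map preserves Lebesgue measure and is ergodic. The objects
$\eta,\zeta,\kappa,m,K,\gamma,P,\tau$ introduced below do not depend on $q$.
We choose $q$ last, and use without further comment that it is large.

Consider the pulse
\[
c_*(\theta)=1+\tfrac25\min\{1,\;e^{\lambda}\operatorname{dist}(\theta,\T\setminus J)\}.
\]
A $C^1$ function $c$ is \emph{admissible} if $\|c-c_*\|_\infty\le\zeta$ and
$\|c'\|_\infty\le e^\lambda$. In this section $c$ is any admissible function.
Then $F_\theta(I)\subset I$, and induction gives, on $I$,
\begin{equation}\label{der}
|\partial_yF^t|\le3^t,\quad |\partial_\theta F^t|\le e^\lambda3^t,\quad
|\partial_y^2F^t|\le9^t,\quad |\partial_\theta\partial_yF^t|\le e^\lambda9^t .
\end{equation}

Fix a phase $\theta$. A time $t$ is a \emph{kick} if $\theta+t\omega\in J$,
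and is \emph{free} otherwise. A kick is \emph{full} if $c_*=7/5$ there, and
\emph{partial} otherwise. These notions do not depend on $c$. Number the kicks
$t_k$ so that $t_0\le0<t_1$, and let $T_k$ be the fibre map from time $t_k$ to
time $t_{k+1}$. We write $y_k$ for the position of an orbit at time $t_k$.

Let $V_{k+1}$ be the set of positions at time $t_{k+1}$ of the orbits that
start from $0$ at a time in $[t_k,t_{k+1})$. It contains the critical values
of $T_k$. Finally put
\[
A_r=[-r\eta,r\eta]\cup[1-r\eta,1+r\eta],\qquad r=1,\dots,5 .
\]

\begin{lemma}\label{one}
For suitable absolute constants $\eta,\zeta>0$ the following hold.
\begin{enumerate}
\item[(i)] Every $T_k$ is $e^\lambda$-Lipschitz on $I$.
\item[(ii)] If kick $k$ is full, then $T_k(A_5)$, $T_k(\partial I)$ and
$V_{k+1}$ lie in $A_1$, and $T_k$ is $e^{-10\lambda}$-Lipschitz on $A_5$.
\item[(iii)] If kick $k$ is full, then
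$|\{y\in I:T_k(y)\notin A_1\}|\le e^{-q/200}$.
\item[(iv)] There is a continuous invariant curve $\xi:\T\to(0,1)$ with
$\int\log(2\xi)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $3^{2q}\le e^\lambda$.

A free step is $\zeta$-close to $Q(y)=1-y^2$. The map $Q^2$ is increasing on
$[0,1]$, with fixed points $0$, $y_*=(\sqrt5-1)/2$ and $1$. Its orbits in
$[0,y_*)$ tend to $0$, and those in $(y_*,1]$ tend to $1$. Take
$2\eta=e^{-100}$ and
\[
B_0=[-\eta/4,\eta/4],\quad B_1=[1-\eta/10,1+\eta/10],\quad U=[0.55,0.69].
\]
The map $Q$ sends each $B_i$ into the interior of the other, so free steps do
the same when $\zeta$ is small. Two such steps have derivative at most $2\eta$
in modulus. Below, an integer $n_0$ is chosen by compactness for $\zeta=0$,
and $\zeta$ is then taken so small that the finitely many inclusions persist.

(ii) For $\zeta=0$, a full kick followed by free steps gives
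\[
0\mapsto1.4\mapsto-0.96\mapsto0.0784,\qquad
1\mapsto0.4\mapsto0.84\mapsto0.2944,
\]
and $\pm1.5\mapsto-0.85\mapsto0.2775$. Both components of $A_5$ thus enter
$(0,y_*)$ at the same time. After $n_0$ steps all of $A_5$ lies in a single
$B_i$, and $\partial I$ lies in $B_0\cup B_1$. The Lipschitz constant on $A_5$
is therefore at most $3^{n_0+1}e^{-50(q-n_0-1)}\le e^{-10\lambda}$. An orbit
started from $0$ at a free time stays in $B_0\cup B_1$ until the next kick,
which gives the assertion on $V_{k+1}$.

(iii) Since $Q^3(I)=[0,1]$, every orbit lies in $[-0.1,1.1]$ from the fourth
step until the next kick. Points of this interval outside the interior of $U$
reach $B_0\cup B_1$ in $n_0$ free steps. So if $T_k(y)\notin A_1$, the orbit
stays in $U$ from the fourth step until $n_0$ steps before the next kick.
Distances in $U$ expand by at least $1.1$, so its fourth point lies in a fixed
interval of length $1.1^{-(q-n_0-4)}$. Under one fibre map, the preimage of a
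set of measure $u$ has measure at most $2\sqrt u$. Four pullbacks give the
bound $4\cdot1.1^{-(q-n_0-4)/16}\le e^{-q/200}$.

(iv) Use the inverse branches $z\mapsto\sqrt{c(\theta)-z}$. A free one maps
$U$ into itself with derivative at most $1/1.1$ in modulus. At any kick, $U$
is mapped into $[0.55,0.93]$, and $n_0$ further free inverse steps return this
interval to $U$ through values in $[1/4,0.93]$. Hence backward orbits from $U$
exist for all time, leave $U$ for at most $n_0$ steps per kick, and approach
one another at a uniform exponential rate. The pullbacks of the constant curve
$y_*$ converge uniformly to an invariant curve $\xi$. We have $2\xi\ge1/2$
everywhere, and $2\xi\ge1.1$ outside a set of measure at most $n_0/q$.
\end{proof}

An orbit has an \emph{$r$-miss} at $k$ if kick $k$ is partial or
$y_k\notin A_r$. If two orbits in $I$ together have at most $b$ 5-misses at
the indices in $[k,k+n)$, Lemma \ref{one} gives
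\begin{equation}\label{two}
|y_{k+n}-y'_{k+n}|\le e^{\lambda(11b-10n)}|y_k-y'_k| .
\end{equation}

Call an integer interval $[k,k+n)$, $n\geq1$, \emph{bad} if some orbit from
$V_k$ has more than $n/10$ 4-misses in it. In particular, $[k,k+1)$ is bad
when kick $k$ is partial. Suppose that $n\le n'\le2n$ and that neither
$[j-n,j)$ nor $[j-n',j)$ is bad. By (\ref{two}) with $b=3n/10$, orbits from
$V_{j-n}$ and $V_{j-n'}$ satisfy
\begin{equation}\label{cmp}
|y_j-y'_j|\le3e^{-6\lambda n}.
\end{equation}
For $1\le n\le\infty$, let $S_n$ be the union of the enlarged intervals
$[k-1,k+n']$ over all bad intervals $[k,k+n')$ with $n'\le n$. If
$j\notin S_n$, kicks $j-1$ and $j$ are full.

\begin{lemma}\label{capture}
Let $j\notin S_n$.
\begin{enumerate}
\item[(i)] Every orbit from $V_{j-i}$, $0\le i\le n$, is in $A_2$ at kick $j$.
\item[(ii)] If $y_j\in A_5$ and $w$ is the orbit with $w_j=0$, then
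$|y_{j+i}-w_{j+i}|\le e^{-8\lambda i}$ for $1\le i\le n$. The orbit $y$ has no
3-miss in $(j,j+n]\setminus S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) None of the intervals $[j-i,j)$, $1\le i\le n$, is bad. For $i=0,1$ the
orbit is in $A_1$ by Lemma \ref{one}(ii). For larger $i$, apply (\ref{cmp})
along the sequence $i,\lceil i/2\rceil,\dots,1$. The total error is at most
$\sum_{l\ge1}3e^{-6\lambda l}<\eta$.

(ii) We have $w_{j+1}\in V_{j+1}$ and $|y_{j+1}-w_{j+1}|\le2e^{-10\lambda}$.
No interval $[j+1,j+1+i)$ with $i\le n$ is bad. While the two orbits are
$\eta$-close, each 5-miss of either is at an index where $w$ has a 4-miss. At
all other indices their distance contracts by $e^{-10\lambda}$. By induction,
\[
|y_{j+1+i}-w_{j+1+i}|\le2e^{-10\lambda}e^{\lambda(1.1i-10i)}
\le e^{-8\lambda(i+1)} .
\]
The last assertion follows from (i) applied to $w$.
\end{proof}

The next estimate uses only the position of the critical values. This is why
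its rate is the same at every scale.

\begin{lemma}\label{escape}
Let $k=i_0<i_1<\dots<i_s\le k+n$ with $i_1,\dots,i_s\notin S_n$, and let $s'$
be the number of $l$ with $i_l=i_{l-1}+1$. Then
\[
|\{y_k\in I:\ y_{i_l}\notin A_3\text{ for }1\le l\le s\}|
\le3(2/\eta)^se^{-qs'/200}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the polynomial that maps from kick $i_{l-1}$ to kick $i_l$, and let
$z\in I\setminus A_3$. By Lemma \ref{capture}(i), the interval
$Y=(z-\eta,z+\eta)$ contains no critical value of $T$. Each real preimage of
$z$ therefore lies on an inverse branch $\phi$ defined on $Y$.

As a composition of quadratic maps, $T$ has negative Schwarzian derivative. So
$\phi$ has positive Schwarzian derivative, $|\phi'|^{-1/2}$ is concave, and
$|\phi'|$ is convex. Consequently
\[
\sum_{y\in I,\;T(y)=z}\frac1{|T'(y)|}
\le\frac1{2\eta}\sum_{\phi(z)\in I}|\phi(Y)| .
\]
The intervals $\phi(Y)$ are disjoint. They lie in $[-2,2]$, because an orbit
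outside $[-2,2]$ never returns to it. The sum on the left is thus at most
$2/\eta$.

If $i_l=i_{l-1}+1$, kick $i_{l-1}$ is full. The intervals $\phi(Y)$ then avoid
$\partial I$ by Lemma \ref{one}(ii), so they lie in the set of Lemma
\ref{one}(iii). In this case the sum is at most $e^{-q/200}/(2\eta)$. Changing
variables $s$ times and using $|I|=3$ proves the lemma.
\end{proof}

For a window $W=[k,k+n)$, let $E_W$ be the set of $y_k\in I$ whose orbit has
more than $n/50$ 3-misses in $W$. Call $W$ \emph{clean} if
$\#(W\cap S_n)\le n/1000$. With $\kappa=10^{-5}$ we claim that
\begin{equation}\label{clean}
|E_W|\le e^{-\kappa\lambda n}\qquad\text{if $W$ is clean and $n\ge1000$.}
\end{equation}
Take for the $i_l$ all indices in $(k,k+n/80]\setminus S_n$. Then
$s'\ge n/80-1-2n/1000\ge n/125$. By Lemma \ref{capture}(ii), an orbit that is
in $A_3$ at one of these indices has at most $n/80+1+n/1000\le n/50$ 3-misses
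in $W$. Lemma \ref{escape} now gives $|E_W|\le3(2/\eta)^ne^{-qn/25000}$, which
implies (\ref{clean}).

\section{One Forcing for All Parameters}

Fix $m=10^8$, a power of two $K\ge2\cdot10^7m$, and
$\gamma=\kappa/(16\nu mK)$. With independent standard Gaussian variables
$u_k,u_k'$, let
\[
Z(\theta)=\sum_{k\ge0}e^{-\gamma k}
(u_k\cos2\pi k\theta+u'_k\sin2\pi k\theta).
\]
This function is almost surely real-analytic. Let $c_0$ be a Fej\'er mean of
$c_*$ with $\|c_0-c_*\|_\infty\le\zeta/3$; it satisfies
$\|c_0'\|_\infty\le\frac25e^\lambda$. Our forcing is
\begin{equation}\label{g}
g=g_0+\tau Z,\qquad g_0=\frac{c_0-a_0(a_0-2)/4}{a_0\varepsilon_0}.
\end{equation}
Since $g_0$ is bounded independently of $q$, we can fix $P$ so that, on $P$,
\[
\tfrac12\le\frac{a\varepsilon}{a_0\varepsilon_0}\le2,\qquad
\|a(a-2)/4+a\varepsilon g_0-c_0\|_\infty\le\zeta/3 .
\]
Fix $\tau>0$ so that the event
$\Omega=\{2a_0\varepsilon_0\tau\|Z\|_{C^1}\le\zeta/3\}$ has probability at
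least $0.999$. On $\Omega$, the function $c$ is admissible for every parameter
in $P$.

The values of $Z$ along a few orbit segments retain a small amount of
independence.

\begin{lemma}\label{gauss}
Let $L$ be large. Let $\mathcal T$ be a union of $m$ disjoint integer
intervals, each with at most $L$ elements, and suppose that
$\operatorname{diam}\mathcal T\le e^{2\gamma L}$. For every $\theta$, the
covariance matrix of $(Z(\theta+t\omega))_{t\in\mathcal T}$ has all
eigenvalues at least $e^{-8\nu\gamma mL}$.
\end{lemma}

\begin{proof}
Put $z_t=e^{2\pi i(\theta+t\omega)}$. For a Diophantine rotation there is
$b\in(0,1)$ such that $\ell$ consecutive points have discrepancy
$O(\ell^{-b})$. By Koksma's inequality, the sum of a function $\phi$ over
these points differs from $\ell\int\phi$ by
$O(\ell^{1-b}\operatorname{Var}\phi)$; see \cite[Ch.~2]{KN} for both facts.
For $|z|=1$, the function
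$\phi(u)=\log\max(|z-e^{2\pi iu}|,c_\omega L^{-\nu})$ has integral
$O(L^{-\nu})$ and variation $O(\log L)$. Hence, uniformly in $z$,
\[
\prod_{t\in\mathcal T}\max(|z-z_t|,c_\omega L^{-\nu})=e^{o(L)} .
\]
In each of the $m$ intervals, at most one factor is altered by the maximum.
Any two distinct $z_t$ are at least $c_\omega e^{-2\nu\gamma L}$ apart. So the
Lagrange polynomials $\Lambda_s(z)=\prod_{t\ne s}(z-z_t)/(z_s-z_t)$ satisfy
\[
\sup_{|z|=1}|\Lambda_s(z)|\le e^{(2\nu\gamma m+o(1))L}.
\]
For real numbers $v_t$, the variance of $\sum v_tZ(\theta+t\omega)$ is
$\Sigma^2=\sum_ke^{-2\gamma k}|\sum_tv_tz_t^k|^2$. Write
$v_s=\sum_tv_t\Lambda_s(z_t)$ and expand $\Lambda_s$, whose degree is less
than $mL$. The Cauchy--Schwarz inequality and Parseval's identity give
$|v_s|\le e^{\gamma mL}\,\Sigma\,\sup|\Lambda_s|$. Squaring and summing over
$s$ proves the lemma.
\end{proof}

For $N=1,2,4,\dots$, call an index $k$ \emph{$N$-bad} if $[k,k+n)$ is bad for
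some $n\in(N/2,N]$. Consider the following statement about $g$.
\begin{quote}
$(H_N)$ For every $(a,\varepsilon)\in P$ and every $\theta\in J$, the interval
$[0,e^{\gamma\lambda N}]$ does not contain $m$ $N$-bad indices at mutual
distances at least $2N$.
\end{quote}
Since $\theta$ is arbitrary, the same then holds for every integer translate
of this interval. Each translate contains at most $4mN$ $N$-bad indices, and
the corresponding enlarged bad intervals cover at most $5mN$ integers.

\begin{proposition}
With probability at least $0.99$, the event $\Omega$ occurs and $(H_N)$ holds
for all $N$.
\end{proposition}

\begin{proof}
The times involved in $(H_N)$ lie in an interval containing $0$, of length at
most $2q(e^{\gamma\lambda N}+N+1)\le e^{2\gamma\lambda N}$.

\emph{Small scales.} Suppose that $\Omega$ occurs and $N<1024K$. By Lemma
\ref{one}(ii), a bad interval $[k,k+n)$ requires a partial kick with index in
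$[k-1,k+n)$. Failure of $(H_N)$ would thus give at least three partial kicks,
two of them on the same ramp of $c_*$. This forces
$c_\omega e^{-2\nu\gamma\lambda N}\le e^{-\lambda}$, which is impossible
because $2\nu\gamma N<1/2$.

\emph{Clean windows.} Now let $N\ge1024K$ and $n=N/K$. Suppose that $\Omega$
occurs and that $N$ is the first scale at which $(H_N)$ fails. For every phase
and parameter, the number of elements of $S_n$ among $N$ consecutive indices
is at most
\[
\sum_{N'=1,2,4,\dots,n}5mN'\big(1+3Ne^{-\gamma\lambda N'}\big)\le10^{-6}N .
\]
If these indices are split into $K$ windows of length $n$, at most $K/1000$
windows fail to be clean.

\emph{Reduction to finitely many events.} Partition $J$ into intervals and
points on which the pattern of free, partial and full times is constant for
$|t|\le e^{2\gamma\lambda N}$. Choose a net of mesh $e^{-2\lambda N}$ in each
piece, and one in $P$. The product net does not depend on $Z$ and has at most
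$e^{7\lambda N}$ points.

Failure of $(H_N)$ gives $m$ indices $k$, each with an orbit from $V_k$ that
has more than $N/20$ 4-misses in $[k,k+N)$. Move to a nearby net point with
the same pattern, keeping the starting times of these orbits. By (\ref{der})
the orbits move by less than $\eta$, so each has more than $N/20$ 3-misses.
Each therefore has more than $n/50$ 3-misses in more than $3K/100$ of its $K$
windows. By (\ref{clean}), each of the $m$ orbits has at least $K/50$ windows
$W$ such that
\begin{equation}\label{event}
|E_W|\le e^{-\kappa\lambda n}\quad\text{and the orbit enters $W$ at a point of
$E_W$.}
\end{equation}
The number of choices of the net point, the indices, the starting times and
the selected windows is at most
\[
e^{7\lambda N}\big(2e^{\gamma\lambda N}\cdot2q\cdot2^K\big)^m\le e^{8\lambda N}.
\]

\emph{Probability of one event.} Fix one choice, with $d\ge mK/50$ selected
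windows. The condition (\ref{event}) makes sense for every $Z$, and we
estimate its probability without conditioning on $\Omega$ or on the smaller
scales. The $m$ time intervals $[t_{k-1},t_{k+N})$ are disjoint. By Lemma
\ref{gauss} with $L=\lambda N$, the values of $c$ at these times form a
Gaussian vector with covariance at least $\sigma^2$ times the identity, where
\[
\sigma=a\varepsilon\tau e^{-\kappa\lambda n/4}\ge e^{-\kappa\lambda n/2}.
\]
Mark the time immediately before the first kick of each selected window, and
condition on the values at the unmarked times. This determines all the
selected sets $E_W$, because for $W=[j,j+n)$ the set depends only on the times
in $[t_j,t_{j+n-1})$.

The conditional covariance of the $d$ marked values is a Schur complement, so
it is again at least $\sigma^2$ times the identity. Their conditional density
is at most $\sigma^{-d}$. Each entry position equals its marked value minus
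the square of the preceding position, and the latter depends only on earlier
marked values. The map from marked values to entry positions is thus
triangular with Jacobian one. Hence (\ref{event}) holds for all the selected
windows with probability at most
\[
(\sigma^{-1}e^{-\kappa\lambda n})^d\le e^{-\kappa m\lambda N/100}
=e^{-10\lambda N}.
\]
The probability that $\Omega$ occurs with first failure at $N$ is at most
$e^{-2\lambda N}$. Summing over $N$ completes the proof.
\end{proof}

We fix one such $g$ and an arbitrary $(a,\varepsilon)\in P$. The rest of the
paper is deterministic, and constants $C$ may now depend on $q$.

\section{Convergence of Functional Map}

Averaging the count of $N$-bad indices over $\theta\in J$ shows that a given
index is $N$-bad for a proportion at most $4mNe^{-\gamma\lambda N}$ of the
phases in $J$. Summing over scales gives
\begin{gather}
|\{\theta\in J:0\in S_\infty\}|\le10^{-6}|J|,\label{dens}\\
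|\{\theta\in J:[-i,0)\text{ is bad for some }i\ge n\}|
\le Ce^{-\gamma\lambda n/2}.\label{tail}
\end{gather}

The number $X_t(\theta)$ is the position at time $0$ of the orbit started from
$0$ at time $-t$. For $t\ge2q(n+1)$ this orbit comes from some $V_{-i}$ with
$i\ge n$. Suppose that $\theta+t_0\omega$ is outside the set in (\ref{tail}).
Repeated use of (\ref{cmp}) shows that all such orbits are within
$Ce^{-6\lambda n}$ of each other at kick $0$, and hence at time $0$. Thus
\[
\sup_{t,t'\ge2q(n+1)}|X_t-X_{t'}|\le Ce^{-6\lambda n}
\]
outside a set of measure $Ce^{-\gamma\lambda n/2}$. This proves convergence
almost everywhere and (\ref{L1}). The limit $X$ solves the functional
equation.

By Lemma \ref{capture}(i), the orbit on the graph of $X$ lies in $A_2$ at
every kick outside $S_\infty$, and such kicks are full. Summing over the
return tower of $J$, and using (\ref{dens}) and Lemma \ref{one}, we get
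\[
\int_\T\log|2X|=\int_J\log|T_0'(X(\theta))|\,d\theta\le-9\lambda|J|\le-1 .
\]
This is (b).

For almost every $\theta\in J$, the ergodic theorem and (\ref{dens}) show that
$S_\infty$ has density at most $10^{-6}$ in the positive integers. Apply Lemma
\ref{escape} to the indices in $[1,n]\setminus S_\infty$. For large $n$ we
have $s'\ge n/2$, so the bound tends to zero. Almost every orbit is therefore
in $A_3$ at some $j\notin S_\infty$. By Lemma \ref{capture}(ii), this orbit
and the orbit on the graph approach the same critical orbit exponentially.
Other phases are reduced to $J$ by the map to the next kick, under which null
sets have null preimages. This completes (a).

Finally, (\ref{L1}) and (\ref{der}) give
\[
\int|X(\theta+\delta)-X(\theta)|\,d\theta\le C(e^{-\beta t}+3^t\delta).
\]
Optimizing in $t$ bounds this by $C\delta^{1-\alpha_2}$, where
$\alpha_2=\log3/(\beta+\log3)<1$. The upper bound in (d) follows. So does the
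upper bound in (e), since for $\delta=1/(2|k|)$ the left side is at least
$2|\hat X(k)|$.

\section{From Repelling Torus to Fractal Length}

We shall find exponentially many thin strips near the repelling curve $\xi$,
each stretched to a fixed width by the dynamics. A continuous curve passing
from one side of $\xi$ to the other would cross them all. To show that $X$
cannot jump over them, we need a good approximant near \emph{every} phase.

\begin{lemma}\label{local}
There is $D$ such that, for every large $t$ and every $\theta_0$, some integer
$L\in[10t/\beta,Dt]$ satisfies
\[
|X_L'(\theta)|\le e^{\beta L/10}\qquad\text{for }|\theta-\theta_0|\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Fix an integer $M\ge420/\beta$. Let $n$ be the power of two with
$t/(14\lambda)<n\le t/(7\lambda)$, so that $e^{-t}\le e^{-7\lambda n}$. All
kick times below are those of $\theta_0$.

Call $i$ exceptional if $[-in,-in+2n)$ is bad. For large $t$, the statement
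$(H_{2n})$ allows fewer than $m$ exceptional $i\in[1,M^{4m+2}]$ in each
residue class modulo $4$. So there is $b=M^l$, $1\le l\le4m+1$, such that no
$i\in(b,Mb]$ is exceptional. Put $L=1-t_{-Mbn}$.

At phase $\theta_0$, start an orbit from $0$ one step before kick $-in$, and
let $v_i$ be its position at kick $-(i-1)n$. Let $G_i^\theta$ be the fibre map
at phase $\theta$ from time $t_{-(i-1)n}$ to time $t_{-(i-2)n}$. For
$b+2\le i\le Mb$, the orbits numbered $i$ and $i-1$ each have at most $n/5$
4-misses in this block. Lemma \ref{one} and (\ref{two}) give
\[
|G_i^{\theta_0}(v_i)-v_{i-1}|\le3e^{-5\lambda n},\qquad
|\partial_yG_i^{\theta_0}(v_i)|\le e^{-7\lambda n}.
\]
For $|y-v_i|\le e^{-3\lambda n}$ and $|\theta-\theta_0|\le e^{-7\lambda n}$,
the bounds (\ref{der}) then yield
\[
|\partial_yG_i^\theta(y)|\le\tfrac12,\qquad
|\partial_\theta G_i^\theta(y)|\le e^{2\lambda n},\qquad
|G_i^\theta(y)-v_{i-1}|\le e^{-3\lambda n}.
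\]

At kick $-(Mb-1)n$, the orbit defining $X_L(\theta)$ is within
$e^{-5\lambda n}$ of $v_{Mb}$ and has $\theta$-derivative at most
$e^{2\lambda n}$. It therefore follows the points $v_i$ down to $v_{b+1}$, and
its $\theta$-derivative at these times stays below $2e^{2\lambda n}$. At most
$2q(bn+1)$ steps remain, so $|X_L'|\le e^{2\lambda bn}$. Since $L\ge qMbn$, we
have $2\lambda bn\le6L/M\le\beta L/10$ and $L\ge M^2t/42\ge10t/\beta$. Also
$L\le2q(M^{4m+2}n+1)\le Dt$ for a constant $D$.
\end{proof}

A \emph{$t$-strip} over an arc $J_0$ is a family of closed intervals
$Y(\theta)\subset I$, $\theta\in J_0$, with continuous endpoints, such that
$F^t_\theta$ maps $Y(\theta)$ diffeomorphically onto
$[\xi(\theta+t\omega)-r,\,\xi(\theta+t\omega)+r]$. The radius $r$ is fixed in
the next lemma, whose construction is a fibred form of Marotto's snap-back
repeller \cite{Ma}.

\begin{lemma}\label{strips}
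There are $\theta_*\in\T$ and $r>0$ with the following property. For every
sufficiently short arc $J_0$ centred at $\theta_*$ there are $r_1,h>0$ such
that
\begin{enumerate}
\item[(i)] each of $X>\xi+r_1$ and $X<\xi-r_1$ holds on a subset of $J_0$ of
positive measure;
\item[(ii)] for all large $t$ there are at least $e^{ht}$ disjoint $t$-strips
over $J_0$ within distance $r_1$ of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{X=\xi\}$ is forward invariant, and the two graphs have different
exponents. By ergodicity this set is null. We have
\[
(X-\xi)(\theta+\omega)=-(X+\xi)(\theta)\,(X-\xi)(\theta).
\]
If $X-\xi$ had one sign almost everywhere, then $X<-\xi$ almost everywhere.
This would give $\int\log|2X|>0$, contrary to (b). So both signs occur. The
supports of Lebesgue measure restricted to $\{X>\xi\}$ and to $\{X<\xi\}$ are
nonempty closed sets covering $\T$. They share a point $\theta_*$, and (i)
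follows.

By Lemma \ref{one}(iv) and unique ergodicity, some iterate expands uniformly
near $\xi$. So there is a small $r_0>0$ such that the inverse branches of all
orders along $\xi$ are defined on its $r_0$-neighbourhood. They depend
continuously on $\theta$, and their images shrink uniformly to $\xi$. Call
these branches principal.

By (a), for a typical $\theta_1$ there are points $y_-<\xi(\theta_1)<y_+$
within $r_0/2$ of $\xi(\theta_1)$ whose orbits approach the graph of $X$.
Along the orbit of $\theta_1$, $|X-\xi|$ exceeds a positive constant
infinitely often. Hence at some time $s_0$ the two orbits are on the same side
of $\xi$. The function $F^{s_0}_{\theta_1}(y)-\xi(\theta_1+s_0\omega)$ has a
simple zero at $\xi(\theta_1)$, so it changes sign at a second point of
$(y_-,y_+)$. This point is not critical, because every real critical point of
a composition of quadratic maps is a local extremum.

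The implicit function theorem now gives an arc $J_1$, a radius $r\le r_0$, and
a non-principal inverse branch $\Psi_\theta$ of $F^{s_0}_\theta$ for
$\theta\in J_1$. It is defined within distance $r$ of $\xi(\theta+s_0\omega)$
and takes values within $r_0$ of $\xi(\theta)$.

Let $|J_0|<|J_1|/2$. Choose $n_1$ so that principal branches of order at least
$n_1$ take values within $\min(r,r_1)$ of $\xi$. By minimality there are times
$n_1\le s_1<s_2<\cdots$ with $J_0+s_i\omega\subset J_1$, whose gaps are
bounded and at least $s_0+n_1$. Select any subset of those
$s_i\le t-s_0-n_1$. Pull back the $r$-neighbourhood of $\xi$ from time $t$ to
time $0$, using $\Psi$ on each selected interval $[s_i,s_i+s_0]$ and principal
branches elsewhere. Different subsets give different inverse branches of
$F^t_\theta$ on the same interval, so their images are disjoint. The number of
subsets grows exponentially in $t$.
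\end{proof}

\begin{lemma}\label{cross}
Let $J_0$ be as in Lemma \ref{strips}. For large $t$, it contains at least
$e^{ht}$ disjoint arcs $O$ with the following property. For every $|v|\le r/2$
there is an arc $\Delta\subset O$ with $|\Delta|\ge e^{-Dt}$ and
\[
\frac1{|\Delta|}\int_\Delta|(X-\xi)(\theta+t\omega)-v|\,d\theta=o(1)
\qquad(t\to\infty),
\]
uniformly in $O$ and $v$.
\end{lemma}

\begin{proof}
Call $\theta$ regular if $|X_L(\theta)-X(\theta)|\le e^{-\beta L/2}$ for all
$L\ge10t/\beta$. By (\ref{L1}), the other phases have measure at most
$Ce^{-5t}$. Fix two disjoint compact subsets of $J_0$ of positive measure, one
for each inequality in Lemma \ref{strips}(i). Take a regular point in each.
Divide the part of $J_0$ between them into cells with regular endpoints and
lengths between $e^{-t}/4$ and $e^{-t}$.

On each half-open cell put $\varphi=X_L$, with $L$ supplied by Lemma
\ref{local} for that cell. The function $\varphi$ is piecewise continuous.
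Since the endpoints are regular, its jumps are at most $2e^{-5t}$. For large
$t$ it is below all the strips at one end and above them at the other. Suppose
that it starts below; the other case is symmetric. Put
\[
\psi(\theta)=F^t_\theta(\varphi(\theta))-\xi(\theta+t\omega)
=(X_{L+t}-\xi)(\theta+t\omega).
\]
Its jumps are at most $2\cdot3^te^{-5t}\le e^{-3t}$.

For a strip $Y$, let $\theta^+$ be the infimum of the phases at which
$\varphi$ is above $Y$. Let $\theta^-$ be the supremum of the earlier phases
at which it is below $Y$. The strip has width at least $2r3^{-t}$, which
exceeds the jumps, so $O=(\theta^-,\theta^+)$ is nonempty. On $O$ we have
$\varphi\in Y$, so different strips give disjoint arcs.

At the two ends of $O$, the one-sided limits of $\psi$ are within $e^{-3t}$ of
$r$ and $-r$, in some order. Hence $|\psi-v|\le2e^{-3t}$ at some point of $O$.
Let $\Delta$ be an arc of length $e^{-\beta L/2}\ge e^{-Dt}$ that contains
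this point and lies in its cell. On that cell,
$\theta\mapsto F^t_\theta(\varphi(\theta))$ has derivative at most
\[
3^t(e^{\beta L/10}+e^\lambda)\le e^{3\beta L/10}.
\]
As $\xi$ is uniformly continuous, $\psi=v+o(1)$ throughout $\Delta$. In
particular $\Delta$ cannot reach an end of $O$, so $\Delta\subset O$. By
(\ref{L1}), the mean of $|X-X_{L+t}|$ on $\Delta+t\omega$ is at most
$Ce^{-\beta L/2}$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of (c)]
Fix $\theta$ and $|v|\le r/2$, and let $t\to\infty$ along times with
$\theta_*+t\omega\to\theta$. By Lemma \ref{cross}, $X-\xi$ is arbitrarily
close to $v$ on a set of positive measure within distance $|J_0|$ of $\theta$.
The arc $J_0$ can be arbitrarily short, while $r$ is fixed. So the support
contains the band $|y-\xi(\theta)|\le r/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in (d)]
Observe that $\mathcal L(\delta)$ is the ordinary length of the graph of the
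moving average
\[
X^\delta(\theta)=\frac1\delta\int_\theta^{\theta+\delta}X .
\]
Fix $J_0$ so short that $\xi$ varies by less than $r/10$ on each of its
translates. Given a small $\delta$, take
$t=\lfloor D^{-1}\log(1/\delta)\rfloor$ and apply Lemma \ref{cross} with
$v=\pm r/2$. Each $\Delta$ has length at least $\delta$, so at least half of
it is covered by disjoint subarcs of length $\delta$. On one of these the mean
error is still $o(1)$.

Put $\alpha_1=h/D$. We have found at least $C^{-1}\delta^{-\alpha_1}$ disjoint
arcs $[p_i,p_i']$, one in each $O+t\omega$, with
\begin{equation}\label{osc}
|X^\delta(p_i')-X^\delta(p_i)|\ge r/2 .
\end{equation}
Summing over $i$ gives the bound.
\end{proof}

\begin{proof}[Proof of the lower bound in (e)]
Suppose that $|\hat X(k)|\le C|k|^{-1+s}$, where we may assume
$0<s<\alpha_1/2$. Let $\Pi_j$ be the part of the Fourier series of $X^\delta$
with $2^j\le|k|<2^{j+1}$. Then
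\[
\|\Pi_j\|_2\le C2^{j(s-1/2)}\min(1,2^{-j}/\delta).
\]
For real $u,v$ one has $(u-v)^2\le2\big|u|u|-v|v|\big|$. Applying this on the
disjoint arcs of (\ref{osc}) gives
\[
\sum_i|\Pi_j(p_i')-\Pi_j(p_i)|^2\le4\int|\Pi_j\Pi_j'|\le C2^j\|\Pi_j\|_2^2 .
\]
By (\ref{osc}) and Minkowski's inequality,
\[
C^{-1}\delta^{-\alpha_1/2}\le C\sum_{j\ge0}2^{js}\min(1,2^{-j}/\delta)
\le C\delta^{-s},
\]
which fails for small $\delta$. This completes the proof of the Theorem.
\end{proof}

\section{Summary and Discussion}

For a suitable analytic $g$, the map (\ref{map}) has an SNA at every point of
an open set of $(a,\varepsilon)$. Within the trapping region, this set
contains no window of smooth attracting tori and no window of chaos. The
reason is that $m$ simultaneous bad intervals are so unlikely that one choice
of $g$ avoids them for all phases and parameters at once.

The result also shows in what sense a fractal torus can have a negative
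exponent. By \cite{St} it cannot be a continuous curve. Here it is a nowhere
continuous graph, dense in a band, whose length nevertheless obeys fractional
power bounds. The quantity $1+\alpha$ of \cite{NK} thus measures regularity in
$L^1$, and it differs from the box dimension, which is two.

Several questions remain open. Our forcing (\ref{g}) is a typical sample from
a Gaussian measure centred at a narrow pulse, and no individual sample is
certified. The proof uses infinitely many Fourier modes, so it does not decide
the case $g=\sin2\pi\theta$, nor the interval $0.1553<\varepsilon<0.1573$
reported in \cite{NK}. We have not shown that
$\log\mathcal L(\delta)/\log(1/\delta)$ converges, only that its limit points
lie in $(0,1)$. The transitions from a smooth torus to this regime, and from
it to chaos, are not treated here.

\end{document}
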